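\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}

\newtheorem{defi}{Definition}[section]
\newtheorem{prop}[defi]{Proposition}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{lemm}[defi]{Lemma}
\newcommand{\dem}{\noindent{\bf Proof. }}
\newcommand{\eop}[1]{\hfill\fbox{\bf #1}\medskip}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\HH}{\mathbb H}
\newcommand{\cH}{{\cal H}}
\newcommand{\cP}{{\cal P}}

\title{The range of the Hurwitz constant\\
for negatively curved manifolds of finite volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $M$ be a Riemannian manifold of finite volume, with pinched
curvature at most $-1$. The Hurwitz constant of a cusp of $M$ is the best
constant in the Dirichlet theorem of Hersonsky and Paulin for the geodesic
lines issued from that cusp. We prove that its possible values are exactly
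the numbers greater than $1/\sqrt{12}$. For hyperbolic manifolds, they are
exactly the numbers greater than $\kappa=\sqrt{(71-17\sqrt{17})/8}$. The
minimum of the Hurwitz constant on the moduli space of one-cusped hyperbolic
surfaces of genus $g$, which is $1/\sqrt5$ for $g=1$, tends to $\kappa$ as
$g$ tends to infinity.\footnote{{\bf AMS codes:} 53 C 22, 11 J 06, 30 F 35.
{\bf Keywords:} diophantine approximation, Hurwitz constant, horoball
packing, closed geodesic, moduli space.}
\end{abstract}

\section{Introduction}

Let $M$ be a complete connected Riemannian manifold of finite volume and of
dimension at least $2$, whose sectional curvature is bounded below and is at
most $-1$. Let $e$ be a cusp of $M$. Hersonsky and Paulin \cite{HP} call a
geodesic line issued from $e$ {\it rational} if it converges to $e$, and
{\it irrational} if it converges to no cusp. They define the depth $D(r)$ of
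a rational line and a distance-like map $d$ on the lines issued from $e$.
Their Dirichlet theorem \cite[Theorem 1.1]{HP} says that, for some $K$, every
irrational line $\xi$ satisfies
$$d(\xi,r)\leq Ke^{-D(r)}$$
for infinitely many rational lines $r$. The infimum $K_{M,e}$ of these $K$ is
the {\it Hurwitz constant}.

We only use the following description of it. The {\it height} on $M$ is the
Busemann function of $e$ which vanishes on the boundary of the maximal
Margulis neighborhood of $e$ and is positive inside. The height of a closed
geodesic is the maximum of this function on it. By \cite[Theorem 3.4]{HP},
\begin{equation}\label{eq:HP}
\begin{split}
-\log 2K_{M,e}&=\inf\,\{\mbox{heights of closed geodesics}\}\\
&=\inf\,\{h:\mbox{some irrational line eventually stays below height }h\}.
\end{split}
\end{equation}

It is shown in \cite{HP} that $0<K_{M,e}<\infty$. Parkkonen and Paulin found
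that there are universal lower bounds. They proved that the quantity
(\ref{eq:HP}) is always at most $1.534$ \cite[Section 4.1]{PP2}, so that
$K_{M,e}\geq 0.107$. If $M$ is hyperbolic, it is at most $-\log(4\sqrt2-5)$
\cite[Corollary 1.2]{PP1}, so that $K_{M,e}\geq 2\sqrt2-\frac52=0.3284\ldots$.
The second bound is sharp for the problem on arbitrary families of horoballs
studied in \cite{PP1}, but this does not make it sharp for Hurwitz constants.
For particular Fuchsian groups, see \cite{HS,Vul}.

\medskip
Our first aim is to find all the constants that occur in the Dirichlet theorem.

\begin{theo}\label{theo:variable}
The set of all Hurwitz constants $K_{M,e}$, for $M$ of finite volume with
pinched curvature at most $-1$, is $]1/\sqrt{12},+\infty[$. Each of them is
the Hurwitz constant of a one-cusped surface.
\end{theo}

Thus $M$ always has a closed geodesic of height less than
$\frac12\log3=0.549\ldots$, and this number cannot be lowered.

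\medskip
Our second aim is to do the same in constant curvature. Let
$$\kappa=\max_{0\leq x<1}\frac{x-2x^3}{1-x^2}
=\sqrt{\frac{71-17\sqrt{17}}{8}}=0.3367\ldots$$

\begin{theo}\label{theo:constant}
The set of all Hurwitz constants of cusps of finite volume hyperbolic
manifolds is $]\kappa,+\infty[$.
\end{theo}

Let ${\cal M}_{g,1}$ be the moduli space of oriented one-cusped hyperbolic
surfaces of genus $g$. The Hurwitz constant is continuous on ${\cal M}_{g,1}$
and tends to $+\infty$ at infinity \cite[Proposition 4.2]{HP}, so it has a
minimum $K_g$. Hersonsky and Paulin prove that $K_1=1/\sqrt5$, attained by the
modular torus, and leave the higher genus open. Our third aim is to find the
limit of $K_g$.

\begin{theo}\label{theo:genus}
One has $K_g>\kappa$ for every $g$, and $\lim_{g\to\infty}K_g=\kappa$.
\end{theo}

In particular the one-cusped covers of the modular surface, whose constant is
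$1/\sqrt5=0.447\ldots$, are not minimal in large genus. Our lower bounds hold
in every dimension, but our examples are surfaces. We do not determine the
infimum in a fixed dimension $n\geq3$, nor $K_g$ for a fixed $g\geq2$.

\medskip
The lower bounds are proved in section \ref{sec:lower}, by studying shadows of
horoballs as in \cite{PP1}. The main work is to show that they are sharp in
finite volume. One can build a piece of surface which forces all the geodesics
entering it in a given way to go high into the cusp. But this piece has many
other sides, and blocking each of them by a further piece never ends. We
overcome this with pieces that have more entrances than exits, and that no low
geodesic can both enter and leave through entrances. They concentrate the low
geodesics until few blocking pieces are needed. This is done in section
\ref{sec:variable} for variable curvature and in section \ref{sec:constant}
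for constant curvature.

\section{Clusters of horoballs}\label{sec:lower}

Let $X$ be the universal cover of $M$ and $\Gamma$ the covering group. From
now on, $d$ denotes the Riemannian distance. Take the maximal Margulis
neighborhood of $e$, and horoball neighborhoods of the other cusps so small
that all these neighborhoods are disjoint. The closures of their lifts form a
$\Gamma$-invariant locally finite family $\cH$ of horoballs with disjoint
interiors. The union of their horospheres is compact modulo $\Gamma$.

For a horoball $C$, let $u_C$ be the exponential of the signed distance to
$\partial C$, so that $C=\{u_C\leq1\}$, and let $C[h]=\{u_C\leq e^{-h}\}$. The
function $u_C$ is convex. If $C$ and $C'$ are disjoint, then
$u_Cu_{C'}\geq e^{d(C,C')}$ on $X$.

Fix $H_0\in\cH$ corresponding to $e$, with center $\infty$. In this section, a
{\it line} is a geodesic line issued from $\infty$. We call $Y=1/u_{H_0}$ the
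{\it altitude}, and denote by $\gamma(y)$ the point of altitude $y$ on a line
$\gamma$. If $C$ is not centered at $\infty$, its {\it size} is
$Y_C=\max_CY$, and $Y\leq Y_Cu_C$ on $X$. Its {\it shadow} is the open set of
lines that meet its interior. The members of $\cH-\{H_0\}$ have size at most $1$.

\begin{defi}
An {\rm $h$-cluster} is a nonempty finite set of horoballs $H[h]$, with
$H\in\cH-\{H_0\}$, whose shadows have a connected intersection graph. Its
shadow is the union of their shadows. Its {\rm head} is a chosen member of
maximal size. Its {\rm branches} are the connected components that remain when
the head is removed.
\end{defi}

Each branch is an $h$-cluster whose shadow meets the shadow of the head.

\begin{lemm}\label{lem:cover}
If $0<h<-\log2K_{M,e}$, then any two lines belong to the shadow of one
$h$-cluster.
\end{lemm}

\dem A line ending at a parabolic point is in the shadow of the $H[h]$
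centered there. By (\ref{eq:HP}), every other line is also in the shadow of
some $H[h]$ with $H\neq H_0$. Join the two given lines by a path of lines, and
cover this path by finitely many shadows that meet it.
\eop{\ref{lem:cover}}

\subsection{The variable curvature case}

We use the upper halfplane model of $\HH^2$, with coordinates $(x,y)$.

\begin{lemm}\label{lem:compare}
Let $C$ be a horoball, and rescale the altitude so that $Y_C=1$. For $j=0,1$,
let $q_j=\gamma_j(y_j)$ be a point on a line $\gamma_j$, with
$u_C(q_j)\leq 2r$. Define $x_j\in[0,r]$ by $u_C(q_j)=y_j+x_j^2/y_j$. Then
\begin{enumerate}
\item $u_C(\gamma_0(y))\leq y+x_0^2/y$ for $y\geq y_0$;
\item if $q_0\in C$, then $u_C(\gamma_0(y))\leq5/4$ for $y_0\leq y\leq1$;
\item $d(\gamma_0(y),\gamma_1(y'))\leq d_{\HH^2}((0,y),(2r,y'))$ for
$y\geq y_0$ and $y'\geq y_1$.
\end{enumerate}
\end{lemm}

\dem The number $x_j$ exists since $0\leq y_j(u_C(q_j)-y_j)\leq r^2$. Let $c$
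be the line ending at the center of $C$. Place a comparison triangle for
$c(n),c(1/n),q_j$ with its first two vertices at $(0,n),(0,1/n)$. As
$n\to\infty$, its third vertex tends to $(\pm x_j,y_j)$, with the sign of our
choice. The CAT$(-1)$ inequality (see \cite{BH}) gives
$$d(\gamma_j(y),c(t))\leq d_{\HH^2}((\pm x_j,y),(0,t))
\qquad(y\geq y_j,\ t>0).$$
Letting $t\to0$ gives (1). If $q_0\in C$, then $x_0\leq1/2$, and (2) follows
from the convexity of $y+x_0^2/y$. The segment from $(-x_0,y)$ to $(x_1,y')$
meets the vertical axis, so the triangle inequality gives (3).
\eop{\ref{lem:compare}}

Let $E(C)$ be the set of lines that contain both
\begin{itemize}
\item[(i)] a point where $u_C\leq\sqrt5$, and
\item[(ii)] a point where $u_C\leq2.39$ and $Y\leq Y_C$.
\end{itemize}
This set contains the shadow of $C$.

\begin{lemm}\label{lem:absorb}
Let $e^{2h}=3-\epsilon$, with $\epsilon>0$ small enough in terms of $M$. Let
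$C=H[h]$ and $C'=H'[h]$ for distinct $H,H'\in\cH-\{H_0\}$, with
$Y_{C'}\leq Y_C$. If some line $\gamma_0\in E(C')$ meets $C$, then
$E(C')\subset E(C)$.
\end{lemm}

\dem Rescale the altitude so that $Y_{C'}=1$. We have
$u_Cu_{C'}\geq3-\epsilon$. Let $p=\gamma_0(y)$ be the first point of
$\gamma_0$ in $C$. Let $q_0$ and $q$ be points of $\gamma_0$ satisfying (i)
and (ii) respectively for $C'$.

If $Y(q)\geq y$, then Lemma \ref{lem:compare} (2) gives $u_C(q)\leq5/4$, so
$u_C(q)u_{C'}(q)\leq2.9875$, which is impossible. Hence $q$ comes after $p$.
Since $u_{C'}$ is convex and $u_{C'}(p)\geq3-\epsilon$, the point
$q_0=\gamma_0(y_0)$ also comes after $p$. Lemma \ref{lem:compare} (1) for $C'$
gives $x_0\leq\sqrt5/2$ with
$$y_0+x_0^2/y_0\leq\sqrt5<3-\epsilon\leq u_{C'}(p)\leq y+x_0^2/y
\leq y+\frac5{4y}.$$
As $y>y_0$, this forces $y>x_0$, then $2y>3-\epsilon$, and finally
$y\geq\frac52-O(\epsilon)$.

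Let $\gamma_1\in E(C')$. Its point given by (i) has altitude at most
$\sqrt5<y$. Put $p_1=\gamma_1(\sqrt{y^2+5})$. By Lemma \ref{lem:compare} (3),
$$2\sinh\frac{d(p,\gamma_1(y))}2\leq\frac{\sqrt5}y,\qquad
\sinh d(p,p_1)\leq\frac{\sqrt5}y.$$
The first inequality gives
$u_C(\gamma_1(y))\leq\frac{7+2\sqrt6}5+O(\epsilon)<2.39$. Since $y\leq Y_C$,
the line $\gamma_1$ satisfies (ii) for $C$. The second gives
$d(p,p_1)\leq\log\sqrt5+O(\epsilon)$.

It remains to see that $u_C(p_1)\leq\sqrt5$. Suppose that this fails for a
sequence of configurations with $\epsilon\to0$. Then $y\to5/2$, so
$u_{C'}(p)\to3$. Moving $p$ into a compact set by $\Gamma$, we may pass to a
limit of $(C,C',p,p_1)$. In the limit, $p\in\partial C$ and
$$d(p,C')=d(C,C')=\log3,\qquad d(p_1,p)=d(p_1,C)=\log\sqrt5.$$
Since horospheres are $C^1$, the point $p_1$ lies on the common perpendicular
of $C$ and $C'$. So $u_{C'}(p_1)=3/\sqrt5$. But
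$u_{C'}(p_1)\geq Y(p_1)\geq\sqrt5$ along the sequence, a contradiction.
\eop{\ref{lem:absorb}}

\begin{prop}\label{prop:lowvar}
One has $K_{M,e}>1/\sqrt{12}$.
\end{prop}

\dem Take $h$ as in Lemma \ref{lem:absorb}. The shadow of an $h$-cluster with
head $C$ is contained in $E(C)$. This follows by induction on the number of
members, applying that lemma to the head $C'$ of each branch. By Lemma
\ref{lem:compare} (3), any two lines of $E(C)$ cross the horosphere $\{Y=3\}$
at distance at most $1$ from each other. This horosphere is unbounded, so
Lemma \ref{lem:cover} gives $-\log2K_{M,e}\leq h<\frac12\log3$.
\eop{\ref{prop:lowvar}}

\subsection{The constant curvature case}

The maximum defining $\kappa$ is attained at $a=0.468\ldots$, where
$a^2=(5-\sqrt{17})/4$. (The bound of \cite{PP1} is the value of the same
function at $\sqrt2-1$.) With $R=a/(1-a^2)=0.599\ldots$, we have
\begin{equation}\label{eq:R}
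a-Ra^2=\kappa,\qquad a+Ra^2=R,\qquad 1-R>\kappa.
\end{equation}

\begin{prop}\label{prop:lowconst}
If $M$ is hyperbolic, then $K_{M,e}>\kappa$.
\end{prop}

\dem Suppose that $K_{M,e}\leq\kappa$. Let $K\in\;]\kappa,1/2[$ tend to
$\kappa$ along a sequence, and put $h=-\log2K$. Use the upper halfspace model.
If $H$ has center $z$ and Euclidean diameter $\Delta$, then the shadow of
$H[h]$ is the open ball of center $z$ and radius $K\Delta$. Two horoballs have
disjoint interiors if and only if $|z-z'|^2\geq\Delta\Delta'$. For a cluster
$G$ with head $H[h]$ and a unit vector $v$, let
$$\rho_v(G)=\sup\,\{\langle w-z,v\rangle/\Delta:
w\mbox{ in the shadow of }G\}.$$
By Lemma \ref{lem:cover}, there are clusters $F$ with $\rho_v(F)>R$ for some
$v$. For each $K$, choose one with the fewest members. After extraction, we
have $\rho_v(F)\geq R-o(1)$ for a fixed $v$.

\medskip\noindent{\bf Step 1}: A binary tree of horoballs.

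Let $G\subset F$ be a cluster with $\rho_v(G)\geq R-o(1)$, and normalize its
head to $z=0$, $\Delta=1$. Since $K<1/2<R$, the supremum defining $\rho_v(G)$
comes from a branch $G'$. Let $z'$ and $\Delta'=t^2$ correspond to the head of
$G'$, so that $t\leq\min\{1,|z'|\}$. By the minimality of $F$, the shadow of
$G'$ lies within $Rt^2$ of $z'$. Hence $|z'|\leq K+Rt^2$, and $t-Rt^2\leq K$.
By (\ref{eq:R}) and concavity, $t\leq a+o(1)$. Therefore
$$R-o(1)\leq\langle z',v\rangle+\rho_v(G')t^2\leq|z'|+Rt^2\leq K+2Rt^2
\leq R+o(1).$$
So $t\to a$, $z'\to av$ and $\rho_v(G')\to R$. As the shadow of $G'$ meets
that of the head, we also have
$\rho_{-v}(G')t^2\geq\langle z',v\rangle-K$, so $\rho_{-v}(G')\to R$. The
argument can thus be repeated for $G'$ with both $v$ and $-v$, and so on.

Let $B$ be the horoball of center $0$ and diameter $1$, and let
$f_\pm(z)=a^2z\pm av$. For a word $w=w_1\cdots w_k$ in the signs, with
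$w_1=+$, let $f_w=f_{w_1}\circ\cdots\circ f_{w_k}$ and $B_w=f_w(B)$. Let $g_K$
be the dilation normalizing the head of $F$. We have shown that each $B_w$ is
a limit of horoballs of $g_K\cH$. Since $B\in g_K\cH$, the isometries $g_K$
are bounded modulo $\Gamma$. By local finiteness, some isometric image of
$\cH$ contains $B$ and all the $B_w$. Conjugating $\Gamma$, we may assume that
$\cH$ does.

\medskip\noindent{\bf Step 2}: The contradiction.

The triples $(B_{w-},B_w,B_{w+})$ are all congruent, so they lie in finitely
many $\Gamma$-orbits. Hence some $\gamma\in\Gamma$ maps the triple of a word
$w$ to that of a different word $w'$ of the same length. The map
$f_{w'}f_w^{-1}$ is a translation by a vector $\tau\in\RR v$, with
$0<|\tau|\leq2Ra^2<1$. It agrees with $\gamma$ at three points of $\RR v$,
hence on the vertical halfplane above $\RR v$. So $\gamma B=B+\tau$. This
horoball is different from $B$ and overlaps it, a contradiction.
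\eop{\ref{prop:lowconst}}

\section{One-cusped surfaces of variable curvature}\label{sec:variable}

We build surfaces by gluing oriented pieces along disjoint boundary arcs,
called {\it doors}. All gluings respect the orientations of the pieces. The
following lemma, also used in section \ref{sec:constant}, controls the number
of cusps.

\begin{lemm}\label{lem:close}
In a compact oriented surface, possibly disconnected, consider boundary
circles $\Sigma_1,\dots,\Sigma_r$ carrying $n$ doors in all, and at least one
each. Let $\sigma$ send each of these doors to the next one along the
boundary. Let $\Sigma$ be another boundary circle with $n$ doors. Glue the two
sets of doors by a bijection, and let $c$ be the $n$-cycle corresponding under
it to the cyclic order of $\Sigma$. Then the circles
$\Sigma,\Sigma_1,\dots,\Sigma_r$ are replaced by one circle for each cycle of
$c\sigma$. If $\sigma$ is even, then some bijection yields a single circle.
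\end{lemm}

\dem The first claim is seen by following the new boundary. Every $n$-cycle
$c$ arises from a bijection, and every even permutation of $n$ letters is a
product of two $n$-cycles (see \cite{Ber}).
\eop{\ref{lem:close}}

A {\it table} is a compact oriented surface $N$ of curvature $-1$ whose
boundary consists of finitely many horocyclic arcs, with $N$ locally outside
their horodiscs, meeting at corners of interior angle at least $\pi$. Angles
larger than $2\pi$ are allowed. A {\it chord} is a nontrivial geodesic segment
that meets $\partial N$ exactly at its ends. Fix $\delta$ with
$2.9\leq e^\delta<3$.

\begin{prop}\label{prop:table}
There is a table with connected boundary, with no closed geodesic in its
interior, all of whose chords have length at least $\delta$.
\end{prop}

The doors of the pieces of this table will be geodesic segments of length at
least $\delta$, divided into {\it entrances} and {\it exits}. They are
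separated by {\it walls}, which are chains of horocyclic arcs or single
points. When counting boundary circles, we regard a point wall as a very short
arc.

\subsection{The blocking piece}

A {\it lens} is a compact intersection of two horodiscs of $\HH^2$, with
nonempty interior.

\begin{lemm}\label{lem:screen}
There is $\epsilon>0$ with the following property. For all compact sets
$P,P'\subset\HH^2$, there are finitely many lenses outside $P'$, at mutual
distances at least $\delta$ and each containing a disc of radius $\epsilon$,
such that every geodesic ray starting in $P$ meets one of them.
\end{lemm}

\dem Choose $\delta<\delta'<\log3$. We first block the vertical lines ending
in a compact interval $J\subset\RR$. The lenses come in generations
$k=0,1,\dots$, with parameters $y_k>0$ and $D_k\geq0$. A lens of generation
$k$ is the part above altitude $y_k$ of a horodisc of diameter
$\Delta_k=y_k(1+e^{-2D_k})$. Its vertical projection has length
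$2y_ke^{-D_k}$. The intervals not covered by the projections of the
generations up to $k$, called gaps, will all have length $g_k=y_k\sinh D_k$.

Take $y_0$ small and $D_0=\log3$. Place a finite row of lenses, separated by
gaps of length $g_0$, extending beyond both ends of $J$. If $D_k>0$, define
$$\Delta_{k+1}=\min\Big\{g_k,\;e^{-\delta'}\Big(y_k+\frac{g_k^2}{4y_k}\Big)\Big\},
\qquad e^{D_{k+1}}=\frac{g_k}{\Delta_{k+1}},
\qquad y_{k+1}=\frac{g_k}{2\cosh D_{k+1}},$$
and center a lens of generation $k+1$ at the midpoint of each gap. The new
gaps have length $g_k/2-y_{k+1}e^{-D_{k+1}}=g_{k+1}$, as required. The
inequality
$$12\sinh D\leq e^D(4+\sinh^2D)$$
is equivalent to $(e^{2D}-5)^2\geq0$. It gives
$D_{k+1}\leq\max\{0,D_k-\log3+\delta'\}$. So $D_k=0$ after a number of steps
depending only on $\delta'$, and then $J$ is covered.

Let us check that these lenses are $\delta'$ apart. Since
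$g_k\leq\frac43y_k$ and $e^{\delta'}\geq2.9$, we have
$y_{k+1}\leq\Delta_{k+1}\leq y_k/2$. So lenses whose generations differ by at
least $2$ are at distance at least $\log4$.

Two lenses of the same generation $k$ are horizontally at least
$\frac65\Delta_k$ apart. For $k=0$ this is the value of $g_0$. For $k\geq1$,
they are separated by the projection of an earlier lens, of length at least
$\frac23y_{k-1}\geq\frac43\Delta_k$. Their distance $t$ thus satisfies
$2\sinh(t/2)\geq\frac65>\frac2{\sqrt3}$, so $t>\log3$.

Finally, let $z$ be a point of the lens of generation $k+1$ placed in a gap
$]0,g_k[$. Consider a lens of generation $k$, say to the right of this gap. It
lies in the quadrant $\{x\geq g_k,\ y\geq y_k\}$. The Euclidean distance from
$z$ to $(g_k,0)$ is at most
$\big(\sqrt{(2/3)^2+(1/4)^2}+1/4\big)y_k<y_k$. Hence the point of the quadrant
closest to $z$ is $(g_k,y_k)$. It is at distance at least $\delta'$ from $z$,
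by the definition of $\Delta_{k+1}$.

Now enlarge the two horodiscs defining each lens by $\epsilon$. Only finitely
many shapes occur, so for some $\epsilon$ depending only on $\delta,\delta'$,
the lenses stay $\delta$ apart. If $y_0$ is small enough, they avoid $P'$, and
every ray from $P$ to a point $x\in J$ passes within $\epsilon$ of all the
points $(x,y)$ with $y\leq\Delta_0$. Such a ray meets an enlarged lens.

To conclude, cover $\partial\HH^2$ by two closed arcs. Apply this construction
to each, in a suitable halfplane model, with the second family far from the
first.
\eop{\ref{lem:screen}}

Let $P$ be a regular polygon with center $o$ and sides of length $\delta$.
Take lenses as in Lemma \ref{lem:screen}, at distance at least $\delta$ from
$P$. For each lens, consider the ray from $o$ through the center $z$ of a disc
of radius $\epsilon$ contained in it. We take the lenses so far away that any
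segment from $P$ to a point of this ray beyond $z$ passes within $\epsilon$ of
$z$.

Let $P_1$ be a polygon inscribed in a very large circle centered at $o$, with
a vertex on each of these rays and with sides of lengths between $\delta$ and
$3\delta$. It contains the $\delta$-neighborhood of $P$ and of the lenses. The
{\it slit} of a lens is the segment of its ray that runs from this lens to the
next lens or to $\partial P_1$.

The {\it blocking piece} is obtained from $P_1$ by removing the interiors of
$P$ and of the lenses, and cutting along the slits. It need not be connected.
Its entrances are the sides of $P$. Its exits are the sides of $P_1$ and both
sides of each slit. By construction:
\begin{itemize}
\item every boundary circle other than $\partial P$ contains an exit;
\item every geodesic segment from wall to wall has length at least $\delta$;
\item a geodesic coming in through an entrance runs for a length at least
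$\delta$ and hits a wall, without reaching any door.
\end{itemize}

\subsection{Funnels}

Define $\ell$ by $\sinh(\ell/2)=e^{-\delta/2}$. Since $e^\delta<3$, we have
$\ell>\delta$.

Let $n\geq3$ and $0<L\leq n\ell$. Consider the horodiscs of center $e^{kL/n}$
and diameter $\Delta e^{kL/n}$, for all integers $k$, where
$\Delta=2e^{-\delta/2}\sinh\frac L{2n}$. Consecutive ones are at distance
$\delta$, and the others are further apart. Their distance to the vertical
axis is $\log(2/\Delta)\geq\delta$. The common perpendiculars of consecutive
horodiscs are also at distance at least $\delta$ from that axis, because
$1/\sinh\frac L{2n}\geq e^{\delta/2}>\sinh\delta$.

A {\it funnel} is the quotient by $z\mapsto e^Lz$ of the region between the
axis and this chain of horodiscs and perpendiculars. It is an annulus. The
perpendiculars give $n$ exits of length $\delta$. The axis gives a closed
geodesic of length $L$, which we may subdivide in any way, by point walls,
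into entrances of length at least $\delta$.

Geodesic segments from wall to wall have length at least $\delta$. A geodesic
coming in through an entrance runs for a length at least $\delta$, and then
hits a wall or reaches an exit.

\medskip\noindent{\bf Proof of Proposition \ref{prop:table}.}
Choose an odd $n_0\geq3$ such that $(n+3)\delta\leq n\ell$ for $n\geq n_0$,
and let $n_j=n_0+2j$. Let $A_0$ be a blocking piece with $n_0+1$ entrances.
For $1\leq j\leq T$, let $A_j$ be a funnel with $n_{j-1}$ exits and $n_j+1$
entrances of length $\delta$.

Glue the exits of $A_j$ to all but one of the entrances of $A_{j-1}$. A cycle
of odd length is even. So by Lemma \ref{lem:close}, we can do this in such a
way that the two circles involved become one circle, which contains the unused
entrance.

The exits of $A_0$, the $T$ unused entrances and one entrance of $A_T$ will be
called {\it free}. They carry a permutation $\sigma$ as in Lemma
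\ref{lem:close}. If $\sigma$ is odd, make it even by adding a separate regular
quadrilateral, whose sides are free doors of length $\delta$. The total length
$L$ of the free doors is $T\delta+O(1)$, so $L\leq n_T\ell$ for $T$ large.

Take a last funnel $A_{T+1}$ with this $L$ and with $n_T$ exits. Glue its
exits as before to the $n_T$ entrances of $A_T$ that are not free. Now every
boundary circle, except the closed geodesic of $A_{T+1}$, contains a free
door. Subdivide this geodesic into entrances matching the free doors, in an
order given by Lemma \ref{lem:close}, and glue. The resulting surface $N$ has
connected boundary.

Every glued door is an entrance on at least one side. The ends of an entrance
are point walls of angle at least $\pi$, so $N$ is a table. A chord that
crosses no door has length at least $\delta$. So has a chord that crosses one,
since in one direction it comes into a piece through an entrance.

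No piece has a closed geodesic in its interior. So a closed geodesic in the
interior of $N$ would cross a door and, suitably oriented, come into some
$A_j$ through an entrance. It would then come into $A_{j-1},\dots,A_0$ through
entrances, and hit a wall. This is absurd.
\eop{\ref{prop:table}}

\subsection{Adding the cusp}

\begin{prop}\label{prop:upvar}
There are one-cusped surfaces of finite area, with pinched curvature at most
$-1$, whose Hurwitz constants tend to $1/\sqrt{12}$.
\end{prop}

\dem Let $N$ be given by Proposition \ref{prop:table}. Let $0<k<1$, and let
$\eta>0$ be small. The curve at distance $\eta$ from $\partial N$ is $C^1$ and
is made of arcs of horocycles and circles. Its curvature towards $\partial N$
is at least $1$. Approximate it by a smooth curve $c$ of curvature greater
than $k$, and let $N'$ be the surface that remains when the collar between $c$
and $\partial N$ is removed.

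Call an arc with ends on the boundary {\it essential} if it is not homotopic
into the boundary. A shortest essential arc of $N$ is a chord. So the
essential arcs of $N'$ have length at least $\delta-4\eta$.

Near $c$, write the metric as $dt^2+g^2d\theta^2$, with $t>0$ outside $N'$.
The curvature of such a metric is $\partial_tw-w^2$, where
$w=-\partial_tg/g$. Let $w_0$ be this function for the metric of $N$. On some
interval $0\leq t\leq t_0$, we have $0<w_0-k\leq C$ for a constant $C$. Let
$$\chi(t)=\Big(1+\exp\big(Ct-\tfrac1t+\tfrac1{t_0-t}\big)\Big)^{-1}$$
on $]0,t_0[$, extended smoothly by $1$ to the left and by $0$ to the right.
Then $-\chi'\geq C\chi(1-\chi)$. Extend the metric of $N'$ to all $t\geq0$ by
taking $w=k+\chi(w_0-k)$. We get
$$w^2-\partial_tw=\chi+(1-\chi)k^2+
(w_0-k)\big(-\chi'-\chi(1-\chi)(w_0-k)\big)\geq k^2.$$
The result is a smooth complete one-cusped surface of finite area. Its
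curvature is at most $-k^2$, with equality for $t\geq t_0$, and $t$ is a
Busemann function on the cusp $\{t\geq0\}$.

Distinct lifts of this cusp are at distance at least $\delta-4\eta$, so $c$
has height at least $\delta/2-2\eta$. Every closed geodesic leaves $N'$, so it
has at least this height. After multiplying lengths by $k$, the curvature is
at most $-1$, and (\ref{eq:HP}) gives
$-\log2K_{M,e}\geq k(\delta/2-2\eta)$. This can be arbitrarily close to
$\frac12\log3$. With Proposition \ref{prop:lowvar}, the result follows.
\eop{\ref{prop:upvar}}

\section{One-cusped hyperbolic surfaces}\label{sec:constant}

In this section we fix $K$ with $\kappa<K\leq1/2$, and prove the following.

\begin{prop}\label{prop:upconst}
For every large enough $g$, one has $K_g\leq K$.
\end{prop}

\subsection{Tight polygons and their ports}

We use Penner's description of horodiscs \cite{Pen}. The vector $\pm(p,q)$
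represents the horodisc of center $p/q$ and diameter $1/q^2$, or the horodisc
$\{y\geq p^2\}$ if $q=0$. Let $\lambda(v,w)=|\det(v,w)|$. Then $v$ and $w$
have disjoint interiors if $\lambda(v,w)\geq1$, and are tangent if
$\lambda(v,w)=1$. Four horodiscs in cyclic order satisfy Ptolemy's relation
$\lambda_{13}\lambda_{24}=\lambda_{12}\lambda_{34}+\lambda_{14}\lambda_{23}$.

A {\it polygon} now means an ideal polygon with horodiscs at its vertices,
whose interiors are disjoint. A side is {\it tight} if the horodiscs at its
ends are tangent, and a polygon is tight if all its sides are. The tight
triangle is called the {\it Farey triangle}.

We glue tight sides by matching the points of tangency. By Ptolemy's relation,
two polygons glued along one tight side form a polygon. Hence pairing all the
sides of finitely many tight polygons gives a complete hyperbolic surface of
finite area, whose horodiscs have disjoint interiors in the universal cover.
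If there is only one cusp, they cover its maximal Margulis neighborhood.

\begin{lemm}\label{lem:tighten}
By adding vertices beyond it, a side of a polygon with $\lambda=\Lambda>1$ can
be replaced by $k=\lfloor\Lambda\rfloor+1$ tight sides.
\end{lemm}

\dem Choose $\theta\in\;]0,\frac\pi{k+1}[$ with
$\sin k\theta=\Lambda\sin\theta$. Let
$v_j=(\cos j\theta,\sin j\theta)/\sqrt{\sin\theta}$ for $0\leq j\leq k$, and
identify $v_0v_k$ with the given side. For $i\neq j$ we have
$\lambda(v_i,v_j)\geq1$, with equality if $|i-j|=1$. For any other vertex $w$
of the polygon, Ptolemy's relation gives
$\Lambda\,\lambda(w,v_j)\geq\lambda(v_0,v_j)+\lambda(v_j,v_k)\geq\Lambda$.
\eop{\ref{lem:tighten}}

A geodesic is {\it low} if it avoids the interior of $H[-\log2K]$ for each
horodisc $H$ under consideration. For $H=\{y\geq1\}$, this means that its
endpoints are at most $1/K$ apart. Note that $1/K<1/\kappa<\mu$, where
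$\mu=2.97$.

Let an oriented geodesic cross a tight side, and choose one end of this side.
By an isometry, put that end at $\infty$ with horodisc $\{y\geq1\}$ and the
other end at $0$, so that the geodesic goes from $-x$ to $y$ with $x,y>0$. We
call $x$ and $y$ the {\it coordinates} of its endpoints. Choosing the other end
replaces them by $1/x$ and $1/y$. So a low geodesic satisfies
\begin{equation}\label{eq:low}
x+y<\mu,\qquad\frac1x+\frac1y<\mu,\qquad\mbox{and hence}\qquad
y+\frac1y<\mu.
\end{equation}
The last inequality comes from $(\mu-y)(\mu-1/y)>1$. If there is a Farey
triangle beyond the side and $y>1$, its third horodisc gives
\begin{equation}\label{eq:low2}
\frac1{y-1}+\frac1{x+1}<\mu.
\end{equation}

A geodesic crossing Farey triangles has a cutting sequence in the letters
${\tt L}$ and ${\tt R}$, according to whether it turns left or right in each
of them (see \cite{Ser}). An {\it axis} is a geodesic of the Farey
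tessellation whose cutting sequence is periodic with period ${\tt LR}$ or
${\tt LLRR}$. Its {\it color} is {\it golden} in the first case and
{\it silver} in the second. Each edge is crossed by two golden and four silver
axes. On either side of the edge, their endpoints have coordinates
$$\cP=\{\phi,1/\phi\}\cup\{\omega,1/\omega,\sqrt2,1/\sqrt2\},\qquad
\phi=\frac{1+\sqrt5}2,\quad\omega=1+\sqrt2.$$
The next lemma is a local form of the beginning of Markov's theorem.

\begin{lemm}\label{lem:axis}
If a low geodesic crosses a string of at least three Farey triangles, then
exactly one axis crosses this string through the same edges.
\end{lemm}

\dem The word ${\tt LLL}$ gives $y>3$ at its first edge, contrary to
(\ref{eq:low}). For the word ${\tt LLRL}$, the first edge is $(0,\infty)$ and
the last is $(5/2,3)$. Let $x',y'$ be the coordinates at the last edge,
relative to the end $3$. Then $y=(5+3y')/(2+y')$ and $x'<2$. By
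(\ref{eq:low}), $y'>2/5$. So $y>31/12$ and $y+1/y>1105/372>\mu$, a
contradiction.

The same holds after exchanging the letters or reversing the words. The
remaining words of length $4$ are the six that occur in axes, and each is
determined by its first three letters.
\eop{\ref{lem:axis}}

\begin{defi}
The {\rm ports} of a side of a tight polygon are the six points at infinity
beyond this side with coordinates in $\cP$. Two of them are golden and four
are silver. Two ports of different sides are {\rm linked} if the geodesic
joining them is low for the polygon enlarged by one Farey triangle on each
side. A set of ports is {\rm independent} if no two of them are linked.
\end{defi}

\subsection{Three polygons}

The first polygon is the blocking piece. It is the only one that uses the
exact value of $\kappa$.

\begin{lemm}\label{lem:block}
For each color, some tight polygon has a port of this color that is linked to
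no other port.
\end{lemm}

\dem Take a tight side and a port of the given color, and put this port at
$\infty$. The two horodiscs of the side have finite centers, and diameters
$\Delta_1,\Delta_2$. It suffices to add finitely many horodiscs between them,
keeping the interiors disjoint, so that the open intervals
$]z-K\Delta,z+K\Delta[$ cover the segment between the two centers. Indeed,
Lemma \ref{lem:tighten} then gives a tight polygon, and the ports of its other
sides lie in this segment. If nothing has to be added, take a Farey triangle.

Suppose that two neighboring horodiscs, of diameters $\Delta_1,\Delta_2$,
leave a closed gap of length $g\geq0$ between their intervals. Let
$b=\max_i g/\Delta_i$. At the start,
$g=\sqrt{\Delta_1\Delta_2}-K\Delta_1-K\Delta_2$, so
$b\leq\frac1{4K}-K\leq1$. As long as $b\leq1$, the numbers
$x_i=K+g/(2\Delta_i)$ belong to $[K,1]$.

At the midpoint of the gap, add the horodisc of diameter
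$\Delta=\min_ix_i^2\Delta_i$. It does not overlap its two neighbors, and is
not larger than they are. So it overlaps no earlier horodisc, because such a
horodisc is closer to one of the neighbors. The two new gaps have length
$g'=g/2-K\Delta$, and are empty if $g'<0$. If $g'\geq0$, the new value of $b$
for each of them is
$$\frac{g'}\Delta=\max_i\Big(\frac{x_i-K}{x_i^2}-K\Big)
=\max_i\Big(\frac g{\Delta_i}-
\frac{K(1-x_i^2)-(x_i-2x_i^3)}{x_i^2}\Big).$$
Since $K>\kappa$, the last fraction has a positive lower bound on $[K,1]$. So
$b$ decreases by a fixed amount at each step, and the process stops.
\eop{\ref{lem:block}}

The other two polygons concentrate the golden and the silver axes respectively.

\begin{lemm}\label{lem:gold}
Some tight polygon has an independent set consisting of more than half of its
golden ports.
\end{lemm}

\dem Let $\alpha=2.36$, $\beta=2.4$ and
$n'=\lfloor n\log\alpha/\log\beta\rfloor$. Consider the horodiscs
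$$v_i=\frac{(\alpha^i,\alpha^{-i})}{\sqrt{\alpha-1/\alpha}}
\quad(0\leq i\leq n),\qquad
w_j=\frac{(-\beta^j,\beta^{-j})}{\sqrt{\beta-1/\beta}}
\quad(0\leq j\leq n').$$
In each chain, consecutive horodiscs are tangent and the others are disjoint.
With $t=\alpha^i/\beta^j$, we have $\lambda(v_i,w_j)=(t+1/t)/c$, where
$c=\sqrt{(\alpha-1/\alpha)(\beta-1/\beta)}\in\;]1.9,2[$. So these horodiscs
define a polygon, whose sides $v_0w_0$ and $v_nw_{n'}$ have $1<\lambda<2$.
Lemma \ref{lem:tighten} gives a tight polygon with $n+n'+4$ sides. This is
less than $2n$ for $n$ large.

The golden ports of the $n$ sides $v_iv_{i+1}$ are independent. Indeed,
consider a geodesic from a golden port of $v_iv_{i+1}$ to a port of
$v_jv_{j+1}$, with $j>i$. Use coordinates at the first side, relative to
$v_{i+1}$. Then $x\geq1/\phi$, and the forward endpoint is the center of
$yv_{i+1}-v_i$. It lies between the center of $v_{i+1}$ and $\infty$, so
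$y>\alpha$. Thus $x+y>2.978>\mu$.
\eop{\ref{lem:gold}}

\begin{lemm}\label{lem:silver}
Some tight quadrilateral has an independent set consisting of $4$ of its $8$
golden ports and $9$ of its $16$ silver ports.
\end{lemm}

\dem Let $s=1.15$. Take the vertices $A=\infty$, $B=0$, $C=s/2$, $D=s$. The
horodisc at $A$ is $\{y\geq1\}$, and the others have diameters $1,s^2/4,1$.
This quadrilateral is tight, and symmetric in both diagonals. On each side,
use coordinates relative to the end $A$ or $C$.

Consider a geodesic from a port of coordinate $p$ to a port of coordinate $y$.
At the side through which it leaves, its backward coordinate is
$$x=\begin{cases}
s+p&\mbox{if the two sides meet at $A$ or $C$,}\\
s-(2/s+1/p)^{-1}<s&\mbox{if they are opposite,}\\
(2/s+1/p)^{-1}<s/2&\mbox{if they meet at $B$ or $D$.}
\end{cases}$$
If the ports are linked, then (\ref{eq:low}) and (\ref{eq:low2}), applied at
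either end of that side, give
$$\begin{array}{ll}
1.79<x<2.556&\mbox{if }y=1/\omega,\\
x<1.26&\mbox{if }y=1/\sqrt2,\\
x>0.739&\mbox{if }y=1/\phi\mbox{ or }y=\sqrt2.
\end{array}$$

A port $y=1/\omega$ is linked to no port. Indeed, we would have $x=s+p$ with
$0.64<p<1.406$, so $p=1/\sqrt2$. The reversed geodesic would then have
$y=1/\sqrt2$ and $x=s+1/\omega>1.26$.

Take the four ports $1/\omega$, the five other ports of $AD$, the ports $\phi$
and $\omega$ of $AB$, and the ports $1/\phi$ and $\sqrt2$ of $CD$. There are
$4$ golden and $9$ silver ones. Only the links among the last nine remain to
be excluded. From $AB$ to $AD$, we have $x+y\geq s+\phi+1/\phi>\mu$. From $AD$
to $CD$, we have $x<s/2<0.739$. From $AB$ to $CD$, we have
$x\leq s-(2/s+1/\phi)^{-1}<0.726$.
\eop{\ref{lem:silver}}

\begin{prop}\label{prop:cores}
There are a finite collection of tight polygons, called {\rm cores}, a set
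$\Lambda=\{\pm1,\dots,\pm(T+1)\}$ and a map $f$ from the ports of the cores to
$\Lambda$, such that:
\begin{enumerate}
\item $f(p)+f(q)>0$ whenever $p$ and $q$ are linked;
\item for each color and each $l\in\Lambda$, the values $l$ and $-l$ are taken
by the same positive number of ports of this color;
\item some of the cores, called {\rm sources}, are Farey triangles on whose
ports $f=1$.
\end{enumerate}
\end{prop}

\dem We count ports in {\it bundles} of one golden and two silver ports, so
that each side has two bundles. Let ${\cal F}$ consist of the polygon of Lemma
\ref{lem:gold} and many copies of the quadrilateral of Lemma \ref{lem:silver},
and let $n$ be its total number of sides. If there are enough quadrilaterals,
then ${\cal F}$ has an independent set of exactly $n+1$ bundles. Its other
ports form $n-1$ bundles. Let ${\cal B}$ consist of three polygons of Lemma
\ref{lem:block}, whose three distinguished ports form a bundle. Its other
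ports form a number $m$ of bundles. Choose $T\geq1$ with
$$r=(n+1)^T-m(n-1)^T>0.$$

For $1\leq j\leq T$, take $6(n+1)^{T-j}(n-1)^{j-1}$ copies of ${\cal F}$, with
$f=-j$ on the independent set and $f=j+1$ on the other ports. Take $6(n-1)^T$
copies of ${\cal B}$, with $f=-(T+1)$ on the distinguished ports and $f=1$ on
the others. Finally, take $r$ sources.

Properties (1) and (3) hold by construction. For $1\leq j\leq T+1$, each of
the values $j$ and $-j$ is taken on $6(n+1)^{T+1-j}(n-1)^{j-1}$ bundles.
\eop{\ref{prop:cores}}

\subsection{Joining the ports}

We now join ports with opposite values of $f$ by axes, through a surface made
of Farey triangles.

To {\it pad} a core is to add $D$ layers of Farey triangles around it. We fix
$D\geq3$ so large that the following holds for all ports $p,q$ of different
sides of a core.
\begin{itemize}
\item[$(*)$] If a low geodesic crosses the padded core through the same edges
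as the geodesic $pq$, then $p$ and $q$ are linked.
\end{itemize}
This is possible because there are finitely many pairs, and a limit of low
geodesics is low.

A {\it tile} is a padded core or a Farey triangle. Its {\it strands} are the
maximal segments of axes in its padding, or in the triangle. A strand joins a
side of the tile either to another side of the tile, or to a side of the core.
In the second case, we say that it starts from the port towards which it
points on leaving the core. Six strands reach each side of a tile. When tiles
are glued, strands join into {\it tracks}. If all sides are paired, then each
track is closed or joins two ports.

A {\it labeling} assigns an element of $\Lambda$ to each oriented strand.
Reversing the orientation must change the sign, and the strand starting from a
port $p$ must have label $f(p)$. We fix one labeling of each padded core, and
allow all the labelings of the Farey triangle.

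The {\it type} $\tau\in\Lambda^{\cP}$ of a side of a labeled tile lists the
labels of the six strands, oriented outwards. They are indexed by their
forward coordinates, relative to the left end of the side. Two sides can be
glued with matching labels exactly when their types correspond under an
involution $\tau\mapsto\bar\tau$. This involution has no fixed point, since
the half-turn about the point of tangency reverses each of the two golden
axes.

A finite collection of labeled tiles is {\it balanced} if it has as many sides
of type $\tau$ as of type $\bar\tau$, for every $\tau$. Its sides can then all
be paired, with matching labels. (For this way of passing from a linear system
to a finite surface, compare \cite{Bow}.)

\begin{lemm}\label{lem:balance}
Some balanced collection contains every labeled tile at least once.
\end{lemm}

\dem Let $V$ be the $\QQ$-vector space generated by the types, with the
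relations $\bar\tau=-\tau$. The boundary of a labeled tile is the sum in $V$
of the types of its sides. The boundaries of all the labelings of a triangle
add up to $0$, because on each side every type occurs equally often.

It suffices to show that the sum of the boundaries of the padded cores is a
rational combination of boundaries of triangles. Indeed, we can then clear the
denominators, and add a large multiple of the set of all labeled triangles to
make every multiplicity positive.

Let $F$ be a linear form on $V$ that vanishes on the boundaries of triangles.
It vanishes on the boundary of every labeled polygon made of Farey triangles.
Two axes crossing a given edge have different endpoints. So there is such a
polygon, with this edge as a side, in which the two strands end on different
sides. Varying their labels independently, we see that the mixed second
differences of $\tau\mapsto F(\tau)$ vanish. Also, $F$ has mean zero, since
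$F(\bar\tau)=-F(\tau)$. Therefore
$$F(\tau)=\sum_{p\in\cP}F_p(\tau_p),$$
for functions $F_p$ of mean zero on $\Lambda$.

Suppose that an oriented axis has index $p$ at an edge, and that the reversed
axis has index $\bar p$ there. The relation $F(\bar\tau)=-F(\tau)$ gives
$F_{\bar p}(-l)=-F_p(l)$. Let $q$ be the index of the axis at the next edge.
Varying its label in the triangle between the two edges gives
$F_{\bar p}(-l)=-F_q(l)$. So $F_p=F_q$. An axis runs through all the indices
of its color. Hence $F_p$ depends only on the color of $p$, and is odd.

In the value of $F$ on the boundary of a padded core, the strands that join
two sides of the tile thus contribute nothing. The other contributions cancel
in the sum over all cores, by Proposition \ref{prop:cores} (2).
\eop{\ref{lem:balance}}

\begin{prop}\label{prop:glue}
There is a surface glued from finitely many labeled tiles, with all sides
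paired and matching labels, in which no track is closed and every cusp is a
vertex of a source.
\end{prop}

\dem By a {\it curve} we mean either a track, or a component of what remains
of the horocycles $\partial H[1]$ when the sources are removed. The paddings
of the sources are kept. Each edge between tiles is crossed eight times by
curves. We want no curve to be closed.

\medskip\noindent{\bf Step 1}: A curve leaving a side of any type can be made
to end, by attaching a string of labeled tiles to that side.

For a track with label $l$, choose a port of the same color with $f=-l$. Its
strand reaches a side $b$ of a padded core. Attach a string of at least three
Farey triangles along the axis of our track, stopping at an edge where this
axis matches that strand, and then attach the padded core along $b$. No other
axis crosses both ends of the string. So the labels imposed at the two ends
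are compatible, and the other labels can be chosen freely.

For a horocycle, attach three Farey triangles around its center. Then attach a
padded source so that this center is a vertex of the source. No axis crosses
both ends of the three triangles, so again the labels can be chosen.

Now start with two labeled triangles glued along an edge $a_\tau$ of type
$\tau$, and apply this to the curves crossing $a_\tau$ one after the other, in
both directions. We obtain a polygon $\Pi_\tau$ made of labeled tiles, in
which every curve crossing $a_\tau$ ends in both directions, without crossing
$a_\tau$ again.

\medskip\noindent{\bf Step 2}: Opening the closed curves.

A multiple of the collection of Lemma \ref{lem:balance} contains the tiles of
all the $\Pi_\tau$. Assemble these polygons, and pair the remaining sides
arbitrarily with matching labels. Let $E$ be the number of edges between
tiles. Free groups are residually finite, so the resulting surface has a
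cover, of some finite degree $n$, whose dual graph has no cycle of length less
than $24E$.

A closed curve of the cover follows a closed path without backtracking in this
graph. So there are at most $8nE/24E=n/3$ closed curves. Choose a set
${\cal E}$ of at most $n/3$ edges meeting all of them. Each $\Pi_\tau$ has $n$
lifts, no two of which share a tile. At most $2n/3$ of them contain a tile
adjacent to an edge of ${\cal E}$. We can therefore assign to each
$a\in{\cal E}$, of type $\tau$ on one side, a lift of $\Pi_\tau$ with no such
tile, using different lifts for different edges.

For every $a\in{\cal E}$, cut along $a$ and along the edge $a_\tau$ of the
assigned lift, and reglue the four sides crosswise. The labels still match. A
curve that crosses a reglued edge runs into one of the assigned polygons, and
ends there. Any other curve is an old curve that avoids ${\cal E}$, so it is
not closed.
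\eop{\ref{prop:glue}}

\subsection{Proofs of the main theorems}

Let $Q$ be the surface of Proposition \ref{prop:glue} with the sources removed
and their paddings kept. Its boundary consists of tight sides, which we take
as doors. After small horodiscs at the vertices are cut off, $Q$ becomes a
compact surface, and each of its boundary circles contains a door.

We may assume that some boundary circle contains at least two doors. Indeed,
an ideal polygon has at least three sides, so a circle with a single door is
not null-homotopic. We can then replace $Q$ by a finite cover in which this
circle has a longer lift. Tracks lift to tracks that are not closed.

\begin{lemm}\label{lem:nolow}
Let $S$ be a surface without boundary, obtained from finitely many copies of
$Q$ by gluing their doors to the sides of arbitrary tight polygons, each side
of which is glued to a door. Then $S$ has no low closed geodesic.
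\end{lemm}

\dem Regard the added polygons as sources, with $f=1$ on their ports. Let
$\gamma$ be a low closed geodesic. If it meets no core, then it is a closed
track by Lemma \ref{lem:axis}, which is impossible.

So $\gamma$ alternately crosses cores and strings of at least $2D$ Farey
triangles. By Lemma \ref{lem:axis}, the $i$-th string is followed by a track,
from a port $q_i$ of the $i$-th core to a port $p_{i+1}$ of the next one.
Since labels match, $f(p_{i+1})=-f(q_i)$.

We also have $f(p_i)+f(q_i)>0$. This is clear if the $i$-th core is a source.
Otherwise it follows from $(*)$ and Proposition \ref{prop:cores} (1). Hence
$f(q_i)>f(q_{i-1})$ for all $i$, which is impossible for a periodic sequence.
\eop{\ref{lem:nolow}}

\noindent{\bf Proof of Proposition \ref{prop:upconst}.}
Let $Q$ have $n$ doors and area $\pi F$. Counting the sides of an ideal
triangulation shows that $m=(F+n)/2$ is an integer. Write $2g=km-j$ with
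$0\leq j<m$. For $g$ large, we have $k\geq\max\{3,3j\}$.

Take $k$ copies of $Q$ and $j$ Farey triangles. Glue each triangle to three
doors lying in three different copies, on boundary circles with at least two
doors. Use different copies for different triangles. Every boundary circle
still contains a door, and $kn-3j\geq3$ doors remain. Glue them to the sides
of one tight polygon with $kn-3j$ sides, for instance a union of Farey
triangles.

Whatever the bijection, the resulting surface has area
$$\pi\big(kF+j+(kn-3j-2)\big)=\pi(4g-2).$$
Its Euler characteristic $1-2g$ is odd, so it has an odd number of cusps. In
the notation of Lemma \ref{lem:close}, $c\sigma$ has an odd number of cycles,
hence the same sign as $c$. So $\sigma$ is even, and some bijection gives a
surface with a single cusp. This surface is connected and has genus $g$.

By Lemma \ref{lem:nolow}, all its closed geodesics have height greater than
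$-\log2K$. By (\ref{eq:HP}), its Hurwitz constant is at most $K$.
\eop{\ref{prop:upconst}}

\noindent{\bf Proof of Theorems \ref{theo:variable}, \ref{theo:constant} and
\ref{theo:genus}.}
Theorem \ref{theo:genus} follows from Propositions \ref{prop:lowconst} and
\ref{prop:upconst}.

Since ${\cal M}_{g,1}$ is connected, the Hurwitz constant maps it onto
$[K_g,+\infty[$. With Theorem \ref{theo:genus} and Proposition
\ref{prop:lowconst}, this gives Theorem \ref{theo:constant}.

Multiplying lengths by $s\in\;]0,1]$ keeps the curvature at most $-1$. By
(\ref{eq:HP}), it replaces $2K_{M,e}$ by $(2K_{M,e})^s$. So the surfaces of
Proposition \ref{prop:upvar} yield every value in $]1/\sqrt{12},1/2[$.
One-cusped hyperbolic surfaces yield every value in $[1/2,+\infty[$. With
Proposition \ref{prop:lowvar}, this gives Theorem \ref{theo:variable}.
\eop{\ref{theo:variable}, \ref{theo:constant}, \ref{theo:genus}}

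\end{document}
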